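# A DKW inequality for optimal stopping, and the sample complexity of posted pricing for one or many items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kesselheim, Ma and Singla showed that $O(\log^2(1/\delta)/\varepsilon^2)$ samples suffice to learn $\varepsilon$-optimal welfare-maximizing prices for one item and any number of independent buyers. We show that the sample complexity is $(\frac12+o(1))\ln(1/\delta)/\varepsilon^2$, including the leading constant. We then prove that independence of the number of buyers persists for $m$ items and arbitrary combinatorial valuations, with a bound that is optimal up to a factor $\log m$. Finally, we remove the logarithmic gaps for single-item revenue maximization and for correlated buyers.

## 1. Setting and results

Buyers $1,\dots,n$ arrive in order with independent values $V_i\sim D_i$ in $[0,1]$. The seller posts prices $\pi_1,\dots,\pi_n$, and the first buyer with $V_i\ge\pi_i$ takes the item. The welfare is that buyer's value, or $0$ if there is no sale.

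A learner, possibly randomized, sees $T$ independent samples $(V_1^t,\dots,V_n^t)$ and outputs a price vector. Its *regret* is the optimal expected welfare minus the expected welfare of its output. The *sample complexity* is the least $T$ for which some learner, on every instance, has regret at most $\varepsilon$ with probability at least $1-\delta$.

### Previous results

Guo, Huang, Tang and Zhang [GHTZ] proved that $\tilde O(n/\varepsilon^2)$ samples suffice. The main theorem of Jin, Kesselheim, Ma and Singla [JKMS] gives $O(\log^2(1/\delta)/\varepsilon^2)$. A concentration bound in Wang's recent work on repeated prophet inequalities [W, Lemma 6.5] yields $O(\log(n/\delta)/\varepsilon^2)$. To my knowledge, the minimum of the last two is the best known bound.

For several items, few samples are known to give constant-factor approximations for XOS valuations [DKLRS, RS], and near-optimal allocations when supplies are large [GSW]. I know of no earlier bound independent of $n$ for learning a near-optimal online policy with general valuations.

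### One item

Let $\hat D_i$ be the empirical distribution of buyer $i$'s samples. As in [JKMS], we post $\pi_i=\hat r_{i+1}$, where
$$\hat r_{n+1}=0,\qquad \hat r_i=\mathbb E_{v\sim\hat D_i}\max(v,\hat r_{i+1}).$$
Let $r_i$ be the true expected welfare of these prices when started at buyer $i$. Let $r_i^*$ be the optimal such welfare, which obeys the same recursion with $D_i$ in place of $\hat D_i$. The regret is $r_1^*-r_1$.

**Theorem 1.**

(a) For all $n$, $T$ and $\varepsilon>0$,
$$\Pr\Big[\max_i\max\{r_i^*-r_i,\ |\hat r_i-r_i^*|,\ |\hat r_i-r_i|\}>\varepsilon\Big]\le 44\,e^{-2T\varepsilon^2}.$$
In particular, $\lceil \ln(44/\delta)/(2\varepsilon^2)\rceil$ samples suffice.

(b) For $n\ge2$ and $\varepsilon,\delta<1/2$, every learner needs
$$T\ge\frac{1-4\varepsilon^2}{4\varepsilon^2}\Big(\sqrt{1+2\ln(1/(2\delta))}-1\Big)^2 .$$

Hence the sample complexity is $(\frac12+o(1))\ln(1/\delta)/\varepsilon^2$ as $\varepsilon,\delta\to0$, uniformly in $n\ge2$.

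The exponent in (a) is that of the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality. The proof represents the whole empirical dynamic program as a conditional expectation of one uniform empirical distribution function.

### Many items

Let $M$ be a set of $m$ items. Let $\mathcal F\subseteq2^M$ be a nonempty downward-closed family whose sets have size at most $d$, where $1\le d\le m$. An ordinary combinatorial auction has $\mathcal F=2^M$ and $d=m$.

Buyer $i$ independently draws a valuation $v_i\sim D_i$. This is an arbitrary function $2^M\to[0,1]$ with $v_i(\emptyset)=0$. If the set $A$ has already been allocated, an online policy sees $v_i$ and gives the buyer a bundle from
$$\mathcal B(A)=\{B\subseteq M\setminus A: A\cup B\in\mathcal F\}.$$
Welfare is the sum of the buyers' values. Let $\mathrm{OPT}$ be the largest expected welfare of an online policy that knows the distributions.

Given $T$ samples $v_i^t$ for each buyer, set $\hat R_{n+1}\equiv0$ and
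$$\hat R_i(A)=\mathbb E_{v\sim \hat D_i}\max_{B\in\mathcal B(A)}\big[v(B)+\hat R_{i+1}(A\cup B)\big].$$
The *empirical pricing policy* offers buyer $i$ each $B\in\mathcal B(A)$ at price $\hat R_{i+1}(A)-\hat R_{i+1}(A\cup B)$. The buyer takes a utility-maximizing bundle.

Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem 2.** Let $K=d\ln(m+1)+\ln(1/\delta)$. With probability at least $1-\delta$, the expected welfare $W$ of the empirical pricing policy satisfies
$$\mathrm{OPT}-W\le C\left(\sqrt{\frac{\mathrm{OPT}\cdot K}{T}}+\frac KT\right).$$

So if $\mathrm{OPT}\le 2w$ and $\varepsilon\le w$, then $O(wK/\varepsilon^2)$ samples suffice, whatever the number of buyers. Note that $\mathrm{OPT}\le d$ always holds.

**Theorem 3.** Let $w\ge1$ be an integer, $\varepsilon\le w/64$ and $\delta\le1/8$. Consider instances with monotone valuations and $\mathrm{OPT}\le2w$, and learners that may output any online policy.

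(a) If $m\ge2w$ and $\mathcal F=2^M$, then $\Omega\big(w(m+\ln(1/\delta))/\varepsilon^2\big)$ samples are necessary.

(b) If $2w\le d\le m/2$, then for some $\mathcal F$, $\Omega\big(w(d\ln(m/d)+\ln(1/\delta))/\varepsilon^2\big)$ samples are necessary.

Thus Theorem 2 is optimal up to a constant when $d\le m^{1-c}$ for fixed $c>0$. For unconstrained auctions it is optimal up to a factor $\log m$, which I leave open.

### Revenue and correlated values

Return to one item. Partition the buyers into $k$ fixed consecutive intervals, and require a common price within each interval. For arbitrarily correlated values, and for either welfare or revenue (the price paid), [JKMS] prove an upper bound $O((k\log k+\log(1/\delta))/\varepsilon^2)$ and a lower bound $\Omega(k/\varepsilon^2)$. For revenue with independent values and unrestricted prices, the known bounds are $\tilde O(n/\varepsilon^2)$ [GHTZ] and $\Omega(n/\varepsilon^2)$ [JKMS].

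**Theorem 4.** For either objective, the $k$-interval class has pseudo-dimension less than $7k$. For $n\ge2$ and $\varepsilon,\delta$ below an absolute constant, its sample complexity under correlated values is $\Theta((k+\log(1/\delta))/\varepsilon^2)$. For revenue with independent values and unrestricted prices, it is $\Theta((n+\log(1/\delta))/\varepsilon^2)$.

### A basic fact

For independent buyers, let $\mathcal D$ be the $\sigma$-field generated by $\hat D_1,\dots,\hat D_n$. Each buyer's samples are exchangeable, and different buyers' samples are independent. Therefore
$$\text{given }\mathcal D,\text{ each sample vector has law }\hat D_1\times\dots\times\hat D_n. \tag{1}$$
This device goes back to Hoeffding's treatment of U-statistics [H]; see also [GHTZ].

## 2. Proof of Theorem 1

### 2.1 A deterministic reduction

Write $\hat y_i=1-\hat r_i$, $y_i=1-r_i$ and $y_i^*=1-r_i^*$. Define
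$$\phi_i(v)=\frac{1-\max(v,\hat r_{i+1})}{1-\hat r_{i+1}}\in[0,1],$$
with $\phi_i\equiv1$ if $\hat r_{i+1}=1$. This function depends only on $\hat D_{i+1},\dots,\hat D_n$. Put
$$c_i=\mathbb E_{D_i}\phi_i,\qquad \hat c_i=\mathbb E_{\hat D_i}\phi_i,\qquad c_{i,j}=\prod_{l=i}^{j-1}c_l .$$
Then $\hat y_i=\prod_{l=i}^n\hat c_l$. Let
$$\Delta=\max_{1\le i\le j\le n+1}|\hat y_i-c_{i,j}\hat y_j|.$$

**Lemma 5.** For every $i$, each of $|\hat r_i-r_i^*|$, $|\hat r_i-r_i|$ and $r_i^*-r_i$ is at most $\Delta$.

*Proof.* Since $\phi_i(v)\hat y_{i+1}\le1-v$ and $\phi_i\le1$,
$$y_i^*=\mathbb E_{v\sim D_i}\min(1-v,y_{i+1}^*)\ge c_i\min(\hat y_{i+1},y_{i+1}^*).$$

Next consider the learned prices. If buyer $i$ has value $v\ge\hat r_{i+1}$, the welfare falls short of $1$ by $1-v=\phi_i(v)\hat y_{i+1}$. Otherwise $\phi_i(v)=1$, and the expected shortfall is $\phi_i(v)y_{i+1}$. Hence $y_i\le c_i\max(\hat y_{i+1},y_{i+1})$.

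Backward induction from $y^*_{n+1}=y_{n+1}=\hat y_{n+1}=1$, together with $r_i\le r_i^*$, gives
$$\min_{j\ge i}c_{i,j}\hat y_j\le y_i^*\le y_i\le\max_{j\ge i}c_{i,j}\hat y_j .$$
This proves the first two bounds.

For the third, use backward induction again. Given $V_i=v$, the optimal policy's advantage over the learned one is:

- $0$, if both sell;
- $r_{i+1}^*-r_{i+1}$, if neither sells;
- $v-r_{i+1}\le\hat r_{i+1}-r_{i+1}$, if only the optimal policy sells;
- $r_{i+1}^*-v\le r_{i+1}^*-\hat r_{i+1}$, if only the learned policy sells.

Each is at most $\Delta$. ∎

### 2.2 Embedding in a uniform empirical process

For independent uniform variables $U^1,\dots,U^T$ on $[0,1]$ with empirical distribution function $F$, define
$$Z=\sup_{b,c\in[0,1]}|F(cb)-cF(b)|.$$

**Lemma 6.** Such variables can be constructed jointly with the samples so that $\Delta\le\mathbb E[Z\mid\mathcal D]$ almost surely.

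*Proof.* Let $\xi_i^t$ and $\zeta^t$ be independent uniform variables on $(0,1)$, independent of the samples. Let $\chi_i^t=\mathbf 1\{\xi_i^t\le\phi_i(V_i^t)\}$, and let $\mathcal G_i$ be generated by all $V_l^t,\xi_l^t$ with $l\ge i$. Then $c_i$ is $\mathcal G_{i+1}$-measurable. Given $\mathcal G_{i+1}$, the bits $\chi_i^1,\dots,\chi_i^T$ are independent Bernoulli$(c_i)$.

Run $T$ particles through the steps $n,n-1,\dots,1$. Particle $t$ dies at the first step $l$ it meets with $\chi_l^t=0$. Let $L_i^t=\prod_{l\ge i}\chi_l^t$ indicate that it is alive after step $i$. By (1),
$$\mathbb E[L_i^t\mid\mathcal D]=\prod_{l\ge i}\hat c_l=\hat y_i. \tag{2}$$

Put $b_i=c_{i,n+1}$, so that $b_1\le\dots\le b_{n+1}=1$. Define
$$U_i^t=\begin{cases}b_i\zeta^t&\text{if }L_i^t=1,\\ b_l+(b_{l+1}-b_l)\zeta^t&\text{if particle $t$ died at step }l\ge i.\end{cases}$$

We claim that $(U_i^t)_t$ and $(U_{i+1}^t)_t$ have the same law given $\mathcal G_{i+1}$. Each vector has conditionally independent coordinates, and the two agree on particles that are already dead. For a living particle, $U_{i+1}^t$ is uniform on $[0,b_{i+1}]$. The variable $U_i^t$ is uniform on $[0,c_ib_{i+1}]$ with probability $c_i$, and uniform on $[c_ib_{i+1},b_{i+1}]$ otherwise. These laws coincide, proving the claim.

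Since $U_{n+1}^t=\zeta^t$, the variables $U^t:=U_1^t$ are independent and uniform.

Almost surely, a death at step $l$ occurs only if $b_l<b_{l+1}$. Hence $L_i^t=\mathbf 1\{U^t\le b_i\}$ for all $i$ and $t$, and (2) gives $\hat y_i=\mathbb E[F(b_i)\mid\mathcal D]$. Finally, $b_i=c_{i,j}b_j$ and $c_{i,j}$ is $\mathcal D$-measurable, so
$$|\hat y_i-c_{i,j}\hat y_j|=\big|\mathbb E[F(c_{i,j}b_j)-c_{i,j}F(b_j)\mid\mathcal D]\big|\le\mathbb E[Z\mid\mathcal D].\qquad∎$$

### 2.3 The tail of $Z$

We use two published results.

- **Massart [M].** Each of $\kappa_T^+=\sup_u(F(u)-u)$ and $\kappa_T^-=\sup_u(u-F(u))$ exceeds $x>0$ with probability at most $e^{-2Tx^2}$, provided $e^{-2Tx^2}\le1/2$.
- **Greenberg and Mohri [GM].** If $p>1/T$, then $\Pr[\mathrm{Bin}(T,p)\ge Tp]>1/4$.

Letting $p\downarrow k/T$ in the second result, and then using symmetry, we get for $1\le k<T$
$$\Pr[\mathrm{Bin}(T,k/T)>k]\ge\tfrac14,\qquad \Pr[\mathrm{Bin}(T,k/T)<k]\ge\tfrac14. \tag{3}$$

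**Lemma 7.** For all $x>0$, $\Pr[Z>x]\le16e^{-2Tx^2}$.

*Proof.* We may assume $x<1$ and $e^{-2Tx^2}<1/16$. Then $Tx>1$ and $T\ge2$.

Let $U_{(1)}<\dots<U_{(T)}$ be the order statistics, and set $U_{(T+1)}=1$. For $1\le k\le T$ define
$$P_k=\max_{1\le j\le k}\Big(\frac jT-\frac kT\frac{U_{(j)}}{U_{(k+1)}}\Big),\qquad Q_k=\max_{1\le j\le k}\Big(\frac kT\frac{U_{(j)}}{U_{(k)}}-\frac{j-1}T\Big).$$
Suppose $F(b)=k/T$ and $1\le j\le k$. If $F(cb)=j/T$, then $c\ge U_{(j)}/U_{(k+1)}$. If $F(cb)=(j-1)/T$, then $c\le U_{(j)}/U_{(k)}$. The first case covers all positive values of $F(cb)-cF(b)$, and the second covers all negative values. So $Z>x$ implies that some $P_k$ or $Q_k$ exceeds $x$.

We now use a first-passage argument of Lévy–Ottaviani type. Recall that the ratios $(U_{(j)}/U_{(k)})_{j<k}$ are independent of $U_{(k)}$ and are distributed as the order statistics of $k-1$ uniform variables.

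Let $E_k$ be the event that $k$ is the first index with $P_k>x$. It depends only on $(U_{(j)}/U_{(k+1)})_{j\le k}$, so it is independent of the event $\{U_{(k+1)}\le k/T\}$. The latter has probability at least $1/4$ by (3), and is certain if $k=T$. When both events occur, $j/T-U_{(j)}>x$ for some $j$, so $\kappa_T^+>x$. Summing over the disjoint events $E_k$ gives
$$\Pr[\max_kP_k>x]\le4\Pr[\kappa_T^+>x]\le4e^{-2Tx^2}.$$

Likewise, for $k<T$, the event that $k$ is the first index with $Q_k>x$ is independent of $\{U_{(k)}\ge k/T\}$. The latter has probability at least $1/4$, and together they imply $\kappa_T^->x$. So
$$\Pr[\max_{k<T}Q_k>x]\le4e^{-2Tx^2}.$$

It remains to treat $Q_T$. Let $\kappa_{T-1}^-$ be computed from the $T-1$ ratios $U_{(j)}/U_{(T)}$, $j<T$. Then $TQ_T\le(T-1)\kappa_{T-1}^-+1$. By Cauchy–Schwarz, $(Tx-1)^2/(T-1)+1\ge Tx^2$. Hence
$$\Pr[Q_T>x]\le\exp\Big(-\frac{2(Tx-1)^2}{T-1}\Big)\le e^2e^{-2Tx^2}.$$
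Massart's proviso holds here because $e^2/16<1/2$. The lemma follows from $8+e^2<16$. ∎

### 2.4 Completing the proof

**Part (a).** We may assume $44e^{-2T\varepsilon^2}<1$, so that $a:=\varepsilon-1/(4T\varepsilon)>0$. By Lemma 6 and Jensen's inequality, $\mathbb E(\Delta-a)^+\le\mathbb E(Z-a)^+$. Using Markov's inequality, Lemma 7 and $x^2\ge\varepsilon^2+2\varepsilon(x-\varepsilon)$,
$$\Pr[\Delta>\varepsilon]\le\frac{\mathbb E(Z-a)^+}{\varepsilon-a}\le 4T\varepsilon\int_a^\infty16\,e^{-2T\varepsilon^2-4T\varepsilon(x-\varepsilon)}\,dx=16e\cdot e^{-2T\varepsilon^2}.$$
Since $16e<44$, Lemma 5 finishes the proof.

**Part (b).** Fix $\gamma\in(\varepsilon,1/2)$. Let $V_1=1/2$, let $V_2$ be Bernoulli$(1/2\pm\gamma)$, and let all other values be $0$. Selling to buyer 1 has regret $\gamma$ under the plus sign. Not selling to buyer 1 has regret at least $\gamma$ under the minus sign. So a successful learner distinguishes the two sample laws $P_\pm$ with error at most $\delta$ under each.

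Let $S\sim\mathrm{Bin}(T,1/2)$ and $z=2\gamma\sqrt{T/(1-4\gamma^2)}$. Then
$$2\delta\ge\sum_{x\in\{0,1\}^T}\min(P_+(x),P_-(x))=(1-4\gamma^2)^{T/2}\,\mathbb E\,e^{-2\operatorname{artanh}(2\gamma)|S-T/2|}\ge e^{-z^2/2-z}.$$
The last step uses Jensen's inequality, $\mathbb E|S-T/2|\le\sqrt T/2$, and the bounds $-\ln(1-u^2)\le u^2/(1-u^2)$ and $\operatorname{artanh}u\le u/\sqrt{1-u^2}$.

Thus $(z+1)^2\ge1+2\ln(1/(2\delta))$. Letting $\gamma\downarrow\varepsilon$ gives (b). ∎

## 3. Proof of Theorem 2

We start from two ideas in [JKMS]: reveal the samples backwards, and charge the variance to increments of the value function. The new difficulty is that the allocated set changes at data-dependent times, and a union bound over those times would depend on $n$. We avoid this by giving each set $A$ its own clock.

### 3.1 A uniform bound over switching times

If $Y\in[0,1]$ has mean $\mu$ and $|\beta|\le1/2$, then
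$$\mathbb E\exp\big(\beta(Y-\mu)-\beta^2Y\big)\le1. \tag{4}$$
Indeed, convexity gives $\mathbb Ee^{\lambda Y}\le\exp((e^\lambda-1)\mu)$ for all real $\lambda$, and we take $\lambda=\beta-\beta^2\le\ln(1+\beta)$.

**Lemma 8.** Let $(\mathcal G_s)_{s=0}^N$ be a filtration. For each $A\in\mathcal F$, let $Y_s(A)\in[0,1]$ be adapted. Put
$$X_s(A)=Y_s(A)-\mathbb E[Y_s(A)\mid\mathcal G_{s-1}],\qquad H=\max_A\sum_{s=1}^NY_s(A).$$
Fix $\theta\in(0,1/2]$. With probability at least $1-\delta$, every sequence $A_1\supseteq\dots\supseteq A_N$ in $\mathcal F$ satisfies
$$\sum_sX_s(A_s)\le\theta\sum_sY_s(A_s)+C\Big(\theta H+\frac K\theta\Big).$$

*Proof.* Let $\ell=d+1$. A *chain* is a list $A^1\supseteq\dots\supseteq A^\ell$ in $\mathcal F$. It is determined by $A^1$ and the last position at which each element of $A^1$ appears. So the number $G$ of chains satisfies $|\mathcal F|\le G\le(m+1)^d\ell^d$.

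Put $h=(\ell\theta)^{-2}$ and $\alpha=\ell^{-3}$. Note that $\sum_{j\ge0}e^{-\alpha j}\le2\ell^3$.

For $j\ge0$, let $\tau_j(A)$ be the first $s\ge0$ with $\sum_{r\le s}Y_r(A)\ge jh$, or $N$ if there is none. Call $(\tau_j(A),\tau_{j+1}(A)]$ *block $j$ of $A$*. The blocks have three properties:

- Whether $s$ belongs to a given block is $\mathcal G_{s-1}$-measurable.
- The sum of $Y_s(A)$ over a block of $A$ is at most $h+1$.
- The blocks of $A$ with $j\le H/h$ partition $\{1,\dots,N\}$. Some may be empty.

*Step 1: runs of whole blocks.* Fix a chain and integers $0\le j_a\le k_a$ for $a=1,\dots,\ell$. At time $s$, select the set $A^a$ with the least $a$ such that $s\in(\tau_{j_a}(A^a),\tau_{k_a}(A^a)]$. If there is no such $a$, select nothing. This selection is predictable.

Let $\Gamma=\ln(2G(2\ell^3)^{2\ell}/\delta)$, so that $\Gamma\le CK$. By (4) with $\beta=\theta$ and Markov's inequality, the selected terms satisfy
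$$\sum X\le\theta\sum Y+\frac1\theta\Big(\Gamma+\alpha\sum_a(j_a+k_a)\Big) \tag{5}$$
except with probability $\exp(-\Gamma-\alpha\sum_a(j_a+k_a))$. These probabilities sum to at most $\delta/2$ over all chains and indices.

When all indices are at most $H/h+1$, we have $\alpha\sum_a(j_a+k_a)\le2\theta^2H+1$. The last term in (5) is then at most $C(\theta H+K/\theta)$.

*Step 2: parts of blocks.* We claim that, with probability at least $1-\delta/2$, every subinterval $I$ of every block of every $A$ satisfies
$$\sum_{s\in I}X_s(A)\le\frac C\ell\Big(\theta H+\frac K\theta\Big). \tag{6}$$

If $\ell\theta>1/2$, the left side is at most $h+1<5$. Since $\ell\theta\le d$, we have $K/(\ell\theta)\ge\ln2$, so (6) always holds.

If $\ell\theta\le1/2$, use (4) with $\beta=\pm\ell\theta$ on the steps in block $j$ of $A$. This gives two nonnegative supermartingales starting at $1$. Let $\Lambda=\ln(8\ell^3|\mathcal F|/\delta)\le CK$. By Ville's maximal inequality, each ever exceeds $e^{\Lambda+\alpha j}$ with probability at most $e^{-\Lambda-\alpha j}$. These probabilities sum to at most $\delta/2$ over $A$, $j$ and both signs.

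Outside these events, every initial segment of a block with $j\le H/h$ satisfies
$$\Big|\sum X_s(A)\Big|\le\ell\theta(h+1)+\frac{\Lambda+\alpha j}{\ell\theta}\le\frac{2+\Lambda+\theta^2H}{\ell\theta}.$$
A subinterval is a difference of two initial segments, so (6) follows.

*Step 3: assembling a sequence.* A nested sequence takes at most $\ell$ distinct values. So there are a chain and a partition of $\{1,\dots,N\}$ into intervals $I_1,\dots,I_\ell$, possibly empty, with $A_s=A^a$ on $I_a$.

Split each $I_a$ into a possibly empty run of whole blocks of $A^a$ and at most two subintervals of blocks. The runs are disjoint and can be described by indices at most $H/h+1$, so (5) bounds their total. Apply (6) to the at most $2\ell$ remaining pieces and add, using $Y\ge0$. ∎

### 3.2 The learned policy nearly earns its empirical value

If $A\subseteq A'$, then $\mathcal B(A')\subseteq\mathcal B(A)$. Backward induction therefore gives $\hat R_i(A)\ge\hat R_i(A')$. So all prices are nonnegative, and the empty bundle is free. The buyer's utility
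$$u_i(A,v)=\max_{B\in\mathcal B(A)}\big[v(B)-\hat R_{i+1}(A)+\hat R_{i+1}(A\cup B)\big]$$
thus lies in $[0,1]$.

Let $\hat u_i(A)$ and $\bar u_i(A)$ be its means under $\hat D_i$ and $D_i$. By definition, $\hat u_i(A)=\hat R_i(A)-\hat R_{i+1}(A)$. Write $\hat R=\hat R_1(\emptyset)$. Every sequence $A_1\subseteq\dots\subseteq A_{n+1}$ in $\mathcal F$ satisfies
$$\sum_i\hat u_i(A_i)\le\sum_i\big(\hat R_i(A_i)-\hat R_{i+1}(A_{i+1})\big)\le\hat R. \tag{7}$$

Run the policy on valuations $v_1,\dots,v_n$, and let $A_i$ be the set allocated before buyer $i$. That buyer's value is utility plus price, which equals
$$u_i(A_i,v_i)-\hat u_i(A_i)+\hat R_i(A_i)-\hat R_{i+1}(A_{i+1}).$$
Summing over $i$ gives
$$\text{welfare}=\hat R+\sum_i\big(u_i(A_i,v_i)-\hat u_i(A_i)\big). \tag{8}$$
Now fix the samples and average over fresh valuations. Since $A_i$ is independent of $v_i$,
$$\hat R-W=\mathbb E_{v_1,\dots,v_n}\sum_i\big(\hat u_i(A_i)-\bar u_i(A_i)\big). \tag{9}$$

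Reveal the $N=nT$ samples one at a time, starting with those of buyer $n$ and ending with those of buyer $1$. At the step $s$ that reveals $v_i^t$, put $Y_s(A)=u_i(A,v_i^t)$. The function $u_i$ depends only on samples of later buyers, so $Y_s(A)$ has conditional mean $\bar u_i(A)$. Also $H=T\max_A\hat R_1(A)=T\hat R$.

Every run of the policy, reversed and with each set repeated $T$ times, is a sequence covered by Lemma 8. Combining the lemma with (7) and (9), with probability at least $1-\delta/2$,
$$W\ge(1-C\theta)\hat R-\frac{CK}{\theta T}. \tag{10}$$

### 3.3 The empirical value is not much below OPT

Let $f(v_1,\dots,v_n)$ be the welfare of the optimal policy given by the true dynamic program, with fixed tie-breaking. The derivations of (7) and (8) apply with $D_i$ in place of $\hat D_i$. They give
$$f=\mathrm{OPT}+\sum_i(Y_i-\mu_i),\qquad\sum_i\mu_i\le\mathrm{OPT}.$$
Here $Y_i\in[0,1]$ is buyer $i$'s utility, and $\mu_i$ is its conditional mean given $v_1,\dots,v_{i-1}$. This is an instance of the "means bound variances" phenomenon of [AGS].

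Since $e^{-\theta}-1+\theta\le\theta^2/2$, the conditional mean of $e^{-\theta(Y_i-\mu_i)}$ is at most $e^{\theta^2\mu_i/2}$. Hence
$$\mathbb E\,e^{-\theta(f-\mathrm{OPT})}\le e^{\theta^2\mathrm{OPT}/2}.$$

The number $\hat R$ is the optimal online welfare under $\prod_i\hat D_i$. By (1), $\hat R\ge\mathbb E[\frac1T\sum_tf(v_1^t,\dots,v_n^t)\mid\mathcal D]$. Jensen's inequality and independence of the $T$ sample vectors give
$$\mathbb E\,e^{-\theta T(\hat R-\mathrm{OPT})}\le e^{T\theta^2\mathrm{OPT}/2}.$$
So with probability at least $1-\delta/2$,
$$\hat R\ge(1-\theta/2)\,\mathrm{OPT}-\frac{\ln(2/\delta)}{\theta T}. \tag{11}$$

If the factor $1-C\theta$ in (10) is nonnegative, substituting (11) gives
$$\mathrm{OPT}-W\le C\Big(\theta\,\mathrm{OPT}+\frac K{\theta T}\Big).$$
If the factor is negative, this holds trivially because $W\ge0$. The policy does not depend on $\theta$, so we may take $\theta=\min\{1/2,\sqrt{K/(T\cdot\mathrm{OPT})}\}$. This proves Theorem 2. ∎

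The policy is computable in time polynomial in $n$, $T$, $m$ and $|\mathcal F|$. Time polynomial in $m$ without the dependence on $|\mathcal F|$ should not be expected: even for matching with known distributions, approximating the optimal online policy within some constant factor is PSPACE-hard [PPSW].

## 4. Proof of Theorem 3

**Part (a).** Put $\gamma=16\varepsilon/w\le1/4$ and $b=\lfloor m/(2w)\rfloor$. Form $w$ disjoint markets of $2b$ items each. An *option* of a market is a $b$-subset of its items. Each market has $q=\binom{2b}b\ge2^b$ options. The unknown parameter $\sigma=(\sigma_1,\dots,\sigma_w)$ names one option in each market.

First $w$ deterministic *early* buyers arrive. Early buyer $j$ has value $1$ for bundles containing at least $b$ items of market $j$, and $0$ otherwise.

Then $w$ *late* buyers arrive. Late buyer $j$ independently marks each option of market $j$. The marking probability is $1/2+\gamma$ for $\sigma_j$ and $1/2$ for the others. This buyer has value $1$ for bundles containing a marked option, and $0$ otherwise.

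Serving early buyer $j$ while leaving $\sigma_j$ earns $3/2+\gamma$ from the two buyers of market $j$. If any other set remains in market $j$ after the early buyers, those two buyers contribute at most $3/2$ in expectation. In particular, $\mathrm{OPT}=w(3/2+\gamma)\le2w$.

Given a policy, let $\hat\sigma_j$ be the option it is most likely to leave in market $j$. This can be determined without knowing $\sigma$, because the early buyers are deterministic. Each $j$ with $\hat\sigma_j\ne\sigma_j$ contributes regret at least $\gamma/2$. So for a successful learner, the event
$$E_\sigma=\{\hat\sigma_j=\sigma_j\text{ for at least }7w/8\text{ indices }j\}$$
has probability at least $1-\delta$ under the sample law $P_\sigma$.

Take $\sigma,\sigma'$ differing in every coordinate. Then $E_\sigma$ and $E_{\sigma'}$ are disjoint, and
$$\mathrm{KL}(P_\sigma\|P_{\sigma'})=Tw\gamma\ln\frac{1+2\gamma}{1-2\gamma}\le8Tw\gamma^2.$$
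The Bretagnolle–Huber inequality, $P(E^c)+Q(E)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$, gives
$$8Tw\gamma^2\ge\ln\frac1{4\delta}\ge\frac13\ln\frac1\delta\ge\ln2. \tag{12}$$

Next let $P_0$ be the sample law in which all marks are fair. Draw $\sigma$ uniformly and independently of samples from $P_0$. The number $X$ of agreements between $\sigma$ and $\hat\sigma$ is then $\mathrm{Bin}(w,1/q)$. For every integer $q\ge2$,
$$\mathbb Eq^X=(2-1/q)^w\le q^{5w/8}.$$
By Markov's inequality, some $\sigma$ has $P_0(E_\sigma)\le q^{-w/4}$. The data-processing inequality gives
$$4Tw\gamma^2\ge\mathrm{KL}(P_\sigma\|P_0)\ge\tfrac78\cdot\tfrac w4\ln q-\ln2 .$$

Combining this with (12) and $w\gamma^2=256\varepsilon^2/w$,
$$T=\Omega\Big(\frac{w\,(w\ln q+\ln(1/\delta))}{\varepsilon^2}\Big). \tag{13}$$
Since $w\ln q\ge(m/4)\ln2$, part (a) follows.

**Part (b).** Let $a=\lfloor m/(2w)\rfloor$ and $b=\lfloor d/(2w)\rfloor$. Each market now has $a$ original items and a twin of each. An option is a set $S$ of $b$ originals, and $S'$ denotes the set of their twins. A set is feasible if it uses only market items and, within each market, lies inside $S\cup S'$ for some option $S$. Feasible sets have size at most $2bw\le d$.

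The early buyer wants any $b$ originals. The late buyer marks options as before and wants $S'$ for any marked $S$. Serving the early buyer commits the policy to one option, so the same argument proves (13) with $q=\binom ab\ge\lfloor m/d\rfloor^b$. Here $w\ln q=\Omega(d\ln(m/d))$. ∎

## 5. Proof of Theorem 4

Fix $N$ value profiles with targets $z_1,\dots,z_N$. Given interval prices $\rho_1,\dots,\rho_k$, call a profile *successful* if its objective is at least its target. The pseudo-dimension is the largest $N$ for which all $2^N$ success patterns can occur.

Let $S_j$ be the set of profiles on which the sale occurs in interval $j$. Let $S_j^+\subseteq S_j$ be the successful ones. We claim that the $2k$ numbers $|S_j^+|$ and $|S_j\setminus S_j^+|$ determine the pattern.

First, suppose $S_1,\dots,S_{j-1}$ are known. Then $S_j$ consists of the remaining profiles whose maximum on interval $j$ is at least $\rho_j$. These sets are nested as $\rho_j$ varies, so $|S_j|$ determines $S_j$.

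Second, as long as the sale stays in interval $j$, a profile's objective is a nondecreasing function of $\rho_j$ alone. For revenue it equals $\rho_j$. For welfare it is the first value in the interval that is at least $\rho_j$, and raising the price can only replace that value by a larger one. So, given $S_j$, the possible sets $S_j^+$ are nested, and $|S_j^+|$ determines $S_j^+$.

Profiles with no sale have objective $0$. This proves the claim.

The $2k$ numbers are nonnegative integers with sum at most $N$, so there are at most $\binom{N+2k}{2k}$ patterns. For $N=7k$,
$$\binom{9k}{2k}\le\Big(\frac{9^9}{2^2\,7^7}\Big)^k<118^k<2^{7k}.$$
Hence the pseudo-dimension is less than $7k$.

For a $[0,1]$-valued class of pseudo-dimension $p$, $O((p+\log(1/\delta))/\varepsilon^2)$ samples make all empirical means $\varepsilon/2$-accurate with probability at least $1-\delta$ [LLS]. Maximizing the sample average therefore gives both upper bounds, taking $k=n$ for unrestricted prices.

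The lower bounds $\Omega(k/\varepsilon^2)$ and $\Omega(n/\varepsilon^2)$ quoted in Section 1 are Theorems 5 and 2 of [JKMS]. The term $\Omega(\log(1/\delta)/\varepsilon^2)$ follows from the proof of Theorem 1(b). For welfare, the two instances there have the constant optimal prices $1$ and $1/2$, which belong to every $k$-interval class. For revenue, let $V_1=1$ with probability $1/2\pm\gamma$ and $V_1=1/2$ otherwise, with all other values $0$. Deciding whether to set $\pi_1\le1/2$ is then the same testing problem. ∎
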